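\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Emax}{\mathcal{E}_{\max}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\colv}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newcommand{\rowv}[2]{[\,#1\;\;#2\,]}

\begin{document}

\title{Maximal extriangulated structures on additive categories}
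\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80; Secondary 18E05, 18E10, 46M18}
\keywords{Exact category, extriangulated category, pre-abelian category, homological methods in functional analysis}

\begin{abstract}
We determine all extriangulated structures on an additive category with kernels or cokernels. Every maximal one contains the maximal exact structure, and we decide when the latter is itself the greatest extriangulated structure. We compute the maximal structures on several categories from functional analysis. A counterexample shows that idempotent completeness cannot replace the existence of kernels or cokernels.
\end{abstract}

\maketitle

\section{Introduction}

An additive category usually carries many exact structures in the sense of Quillen, see B\"uhler \cite{Bu}. Sieg and Wegner \cite{SW} proved that there is a greatest one if the category has kernels and cokernels. It consists of the stable kernel-cokernel pairs of Richman, Walker \cite{RW}, and we denote it by $\Emax$. Crivei \cite{Cr} extended this theorem to weakly idempotent complete categories, and Rump \cite{Ru11,Ru15} studied the problem for arbitrary additive categories. Baillargeon, Br\"ustle, Gorsky and Hassoun \cite{BBGH} strengthened the maximality assertion: under Crivei's hypothesis, $\Emax$ also contains every weakly exact structure. In all these results the competitors of $\Emax$ consist of kernel-cokernel pairs.

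The extriangulated structures of Nakaoka, Palu \cite{NP} drop this restriction and include both exact and triangulated structures. Enomoto \cite{En} classified the substructures of a given extriangulated structure, and Chen \cite{Ch} and Ogawa \cite{Og} investigated the exact structures on a given dg category. These results work inside an ambient structure or enhancement which is fixed in advance. They do not say which extriangulated structures a given additive category admits, or how $\Emax$ is placed among them. For arbitrary additive categories this question includes the classification of all triangulations.

In this article we answer the question for every additive category with kernels or cokernels, and hence in the whole setting of \cite{SW}. The extriangulated structures correspond, as a partially ordered set, to the pairs $(\cE,\Sigma)$ in which $\cE$ is an exact structure and $\Sigma$ is an equivalence from a category of semisimple injective objects to a category of semisimple projective objects. The two entries can be chosen independently. Every conflation is the direct sum of a stable pair and a sequence $I\to0\to\Sigma I$, and all the structures are algebraic. It follows that $\Emax$ lies in every maximal extriangulated structure. Moreover, $\Emax$ is the greatest extriangulated structure unless some nonzero semisimple injective object and some semisimple projective object have isomorphic endomorphism rings. For triangulations we recover the classical fact that a triangulated category with kernels is semisimple.

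Both alternatives occur. Every extriangulated structure on abelian groups is exact. On the other hand, real Banach spaces have a greatest extriangulated structure which is not exact; it is the sum of $\Ext^1$ and the finite rank operators. We treat this example and the two categories of bornological spaces from \cite{SW} in section \ref{sec:ex}. In view of Crivei's theorem, one might expect that on any idempotent complete category each extriangulated structure can at least be enlarged so as to contain $\Emax$. We disprove this in section \ref{sec:counter}.

\section{Notation and Preparatory Results}

We work in a universe in which the categories under consideration are small. In this section $\A$ is an additive category which is \emph{weakly idempotent complete}, that is, every retraction has a kernel or, equivalently, every coretraction has a cokernel. This holds if $\A$ has kernels or cokernels. We distinguish between maximal and greatest elements of a partially ordered set.

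A kernel-cokernel pair $(f,g)$ is \emph{stable} if all pushouts of $f$ exist and are kernels, and all pullbacks of $g$ exist and are cokernels.

\begin{theorem}[{Sieg, Wegner \cite[Theorem 3.3]{SW}; Crivei \cite[Theorem 3.5]{Cr}}]\label{SWC}
The stable pairs form an exact structure $\Emax$ on $\A$ which contains every exact structure on $\A$.
\end{theorem}

An \emph{extriangulated structure} on $\A$ consists of a biadditive functor $\E\colon\A^{\mathrm{op}}\times\A\to\mathrm{Ab}$ and a \emph{realization} $\s$. The latter assigns to $\delta\in\E(Z,X)$ a sequence $X\xrightarrow{f}Y\xrightarrow{g}Z$, up to isomorphism of the middle term. One calls $(f,g)$ a \emph{conflation}, $f$ an \emph{inflation} and $g$ a \emph{deflation}. The realization is additive: it sends $0$ to the split sequence and preserves direct sums. Every pair $(a,c)$ with $a_*\delta=c^*\delta'$ lifts to a morphism $(a,b,c)$ of the realizing sequences. For the remaining axioms (ET3), (ET4) and their duals see \cite[Definition 2.12]{NP}. We need the following facts.

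\begin{proposition}[{Nakaoka, Palu \cite[2.13, 3.3, 3.7, 3.16, 3.18, 3.30]{NP}}]\label{facts}\leavevmode
\begin{itemize}
\item[(a)] If $(f,g)$ realizes $\delta\in\E(Z,X)$, then the sequences
\begin{gather*}
\Hom(-,X)\to\Hom(-,Y)\to\Hom(-,Z)\to\E(-,X)\to\E(-,Y),\\
\Hom(Z,-)\to\Hom(Y,-)\to\Hom(X,-)\to\E(Z,-)\to\E(Y,-)
\end{gather*}
are exact, where the third maps are $c\mapsto c^*\delta$ and $a\mapsto a_*\delta$.
\item[(b)] Conflations are closed under isomorphisms. If $g\colon Y\to Z$ is a deflation and $m\colon K\to Z$ is any morphism, then $\rowv{g}{m}$ is a deflation.
\item[(c)] Every exact structure $\cE$ defines an extriangulated structure $\Ext_\cE$. If all inflations of an extriangulated structure are monic and all deflations are epic, then its conflations form an exact structure.
\item[(d)] Let $\B$ be an exact category and $\mathcal{Q}$ a full additive subcategory of objects which are projective and injective. Then $\Ext_\B$, realized by the images of the short exact sequences, is an extriangulated structure on the ideal quotient $\B/[\mathcal{Q}]$.
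\end{itemize}
\end{proposition}

The structures which arise as in (d), up to equivalence of categories, are called \emph{algebraic}. We write $\E\leqslant\E'$ if there is a natural transformation $\varphi\colon\E\to\E'$ with $\s'\circ\varphi=\s$. Such a $\varphi$ is injective by (a). If it is an isomorphism, the structures are \emph{equivalent}. For exact structures, $\leqslant$ is inclusion.

If $\sigma\in\E(P,I)$ is realized by $I\to0\to P$, then (a) shows that $\sigma$ induces isomorphisms
\begin{equation}\label{rep}
\Hom(I,-)\cong\E(P,-),\qquad\Hom(-,P)\cong\E(-,I).
\end{equation}
In particular the conditions $I=0$, $P=0$ and $\sigma=0$ are equivalent.

\begin{definition}
(a) A morphism is \emph{split} if it is a retraction followed by a coretraction. An object $I$ is \emph{semisimple injective} if every morphism with domain $I$ is split. An object $P$ is \emph{semisimple projective} if every morphism with codomain $P$ is split.

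(b) A \emph{suspension} on $\A$ is a fully faithful additive functor $\Sigma\colon\I\to\A$ with semisimple projective values. Here $\I\subseteq\A$ is a full additive subcategory of semisimple injective objects which is closed under direct summands. We write $\Sigma\leqslant\Sigma'$ if $\I\subseteq\I'$ and $\Sigma\cong\Sigma'|_\I$. If in addition $\I=\I'$, the suspensions are \emph{equivalent}. The \emph{zero suspension} is the one with $\I=0$.
\end{definition}

\begin{lemma}\label{ssi}
The following statements and their duals hold.
\begin{itemize}
\item[(a)] Every monomorphism with semisimple injective domain is a coretraction. Thus semisimple injective objects are injective for every exact structure.
\item[(b)] Idempotents on semisimple injective objects split. These objects are closed under direct summands and finite direct sums.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A monic retraction is invertible.

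(b) If an idempotent equals $sr$ with a retraction $r$ and a coretraction $s$, then $srsr=sr$ gives $rs=\id$. Let $q\colon I\to I_1$ be a retraction, where $I$ is semisimple injective, and let $a\colon I_1\to T$. As $aq$ is split, there is $b$ with $aqbaq=aq$, hence $aqba=a$. The idempotent $qba$ splits because idempotents on $I$ do, say $qba=sr$ with $rs=\id$. Then $a=(as)r$, and $as$ has the left inverse $rqb$.

Finally let $I_1,I_2$ be semisimple injective and consider $\rowv{a_1}{a_2}\colon I_1\oplus I_2\to T$. Write $I_1=U\oplus V$ and $T=U\oplus T'$ with $a_1=\id_U\oplus\,0$. An automorphism of $I_1\oplus I_2$ removes the component $I_2\to U$. What remains is the direct sum of the split morphisms $\id_U$, $V\to0$ and $I_2\to T'$.
\end{proof}

Let $\Sigma\colon\I\to\A$ be a suspension. Then $\I$ is an abelian category in which all morphisms are split. The essential image of $\Sigma$ is closed under direct summands, so $\Sigma^{-1}$ is a suspension on $\A^{\mathrm{op}}$. We define a biadditive functor $F=F_\Sigma$ by
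\[
F(Z,X)=\Big(\bigoplus_{I\in\I}\Hom(I,X)\otimes\Hom(Z,\Sigma I)\Big)\Big/\big\langle\, au\otimes c-a\otimes(\Sigma u)c\,\big\rangle ,
\]
where $u$ runs through the morphisms of $\I$. We denote the class of $a\otimes c$ by $\langle a,c\rangle$ and put $\sigma_I=\langle\id_I,\id_{\Sigma I}\rangle$, so that $\langle a,c\rangle=a_*c^*\sigma_I$. The representation $\langle a,c\rangle$ is \emph{reduced} if $a$ is a coretraction and $c$ is a retraction.

\begin{lemma}\label{F}\leavevmode
\begin{itemize}
\item[(a)] The element $\sigma_I$ induces isomorphisms $\Hom(I,-)\cong F(\Sigma I,-)$ and $\Hom(-,\Sigma I)\cong F(-,I)$.
\item[(b)] Every element of $F(Z,X)$ has a reduced representation.
\item[(c)] $F(Z,-)$ preserves kernels, and $F(-,X)$ sends cokernels to kernels.
\item[(d)] Let $\langle a,c\rangle=\langle a',c'\rangle$. If $c$ is a retraction, then $a$ factors through $a'$. If $a$ is a coretraction, then $c$ factors through $c'$.
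\end{itemize}
\end{lemma}

\begin{proof}
(a) The inverses are $\langle a,c\rangle\mapsto a\circ\Sigma^{-1}c$ and $\langle a,c\rangle\mapsto(\Sigma a)\circ c$.

(b) Since $\I$ is additive, every element has the form $\langle a,c\rangle$. Write $a=sr$ with a retraction $r$ and a coretraction $s$. Then write $(\Sigma r)c=(\Sigma j)c_1$ with a retraction $c_1$ and a coretraction $j$ in $\I$. We get $\langle a,c\rangle=\langle sj,c_1\rangle$.

(c) The functor $\Hom(Z,\Sigma-)$ on $\I$ preserves finite limits, because all morphisms of $\I$ are split. So the category of pairs $(I,\,c\colon Z\to\Sigma I)$ is cofiltered, and $F(Z,-)$ is the filtered colimit of the functors $\Hom(I,-)$ indexed by these pairs. The second statement is dual.

(d) If $ct=\id$, apply $t^*$ and use (a) to get $a=a'\circ\Sigma^{-1}(c't)$. The second statement is dual.
\end{proof}

\section{Main Result}

Let $\cE$ be an exact structure and $\Sigma$ a suspension on $\A$. Take $\xi\in\Ext_\cE(Z,X)$ and $\theta\in F_\Sigma(Z,X)$, and choose a reduced representation $\theta=\langle a,c\rangle$. Then $X=X_0\oplus I$ and $Z=Z_0\oplus\Sigma I$, where $a$ is the inclusion and $c$ is the projection. By \ref{ssi}.(a) we have $\Ext_\cE(Z,X)=\Ext_\cE(Z_0,X_0)$, so $\xi$ is given by a pair $(f_0,g_0)\in\cE$ with end terms $X_0$ and $Z_0$. We assign to $(\xi,\theta)$ the sequence
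\begin{equation}\label{real}
X_0\oplus I\xrightarrow{\;\rowv{f_0}{0}\;}Y\xrightarrow{\;\colv{g_0}{0}\;}Z_0\oplus\Sigma I.
\end{equation}

\begin{theorem}\label{main}
Let $\A$ be an additive category with kernels or with cokernels.
\begin{itemize}
\item[(a)] For every exact structure $\cE$ and every suspension $\Sigma$, the functor
\[
\E(\cE,\Sigma)=\Ext_\cE\oplus\,F_\Sigma
\]
with the realization \eqref{real} is an algebraic extriangulated structure on $\A$.
\item[(b)] Every extriangulated structure on $\A$ is equivalent to some $\E(\cE,\Sigma)$.
\item[(c)] We have $\E(\cE,\Sigma)\leqslant\E(\cE',\Sigma')$ if and only if $\cE\subseteq\cE'$ and $\Sigma\leqslant\Sigma'$. The two structures are equivalent if and only if $\cE=\cE'$ and $\Sigma$ is equivalent to $\Sigma'$.
\end{itemize}
\end{theorem}

We call an extriangulated structure \emph{decomposable} if every $\delta\in\E(Z,X)$ equals $\delta_0\oplus\sigma$ for suitable decompositions $X=X_0\oplus I$ and $Z=Z_0\oplus P$, where $\delta_0$ is realized by a kernel-cokernel pair and $\sigma$ by $I\to0\to P$. This notion is self-dual. The proof of \ref{main} rests on three propositions, and only the first uses kernels or cokernels.

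\begin{proposition}\label{decomp}
If $\A$ has kernels or cokernels, then every extriangulated structure on $\A$ is decomposable.
\end{proposition}

\begin{proof}
By duality we may assume that $\A$ has kernels. Let $(f,g)$ realize $\delta\in\E(Z,X)$ and let $k\colon X_0\to Y$ be a kernel of $g$.

\medskip\noindent
Claim A. There are decompositions $X=X_0\oplus I$ and $Z=Z_0\oplus P$ with $f=\rowv{k}{0}$, $g=\colv{g_0}{0}$ and $\delta=\delta_0\oplus\sigma$, such that $(k,g_0)$ realizes $\delta_0$ and $I\to0\to P$ realizes $\sigma$.

\medskip
We have $f=kr$ for some $r$, and $k=fs$ for some $s$ by \ref{facts}.(a). Thus $rs=\id$, and $X=X_0\oplus I$ with $f=\rowv{k}{0}$. Let $q\colon X\to I$ be the projection and let $I\xrightarrow{f'}Z_0\xrightarrow{g'}Z$ realize $q_*\delta$. Lifting $(q,\id_Z)$ shows that $f'q$ factors through $f$. As $f$ vanishes on $I$, we get $f'=0$. By \ref{facts}.(a), $g'$ is therefore a coretraction. So $Z=Z_0\oplus P$, and $g'$ is the inclusion.

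Since $g'^*q_*\delta=0$, the component of $\delta$ in $\E(Z_0,I)$ vanishes. Let $\sigma$ be its component in $\E(P,I)$, realized by $I\to M\xrightarrow{h}P$. By additivity there is an isomorphism $b\colon Z_0\oplus M\to Z_0$ with $g'b=\id_{Z_0}\oplus\,h$. This forces $b=\rowv{\id}{0}$ and hence $M=0$.

By \eqref{rep} the component of $\delta$ in $\E(P,X_0)$ is $u_*\sigma$ for some $u\colon I\to X_0$. From $f_*\delta=0$ we get $(ku)_*\sigma=0$. Thus $ku=0$, and so $u=0$. Hence $\delta=\delta_0\oplus\sigma$, and additivity gives the rest of Claim A.

\medskip\noindent
Claim B. The morphism $g_0$ is an epimorphism.

\medskip
Let $tg_0=0$ and let $m\colon K\to Z_0$ be a kernel of $t$. Then $g_0$ factors through $m$. So the deflation $\rowv{g_0}{m}$ from \ref{facts}.(b) is isomorphic to $\rowv{0}{m}\colon Y\oplus K\to Z_0$. The kernel of the latter is the inclusion of $Y$. Apply Claim A to a conflation with this deflation. We obtain $Z_0=Z_1\oplus P'$, a conflation $Y\to Y\oplus K\to Z_1$, and an extension $\sigma'$ realized by $I'\to0\to P'$. The first of these conflations splits, so $m$ identifies $K$ with $Z_1$. In particular the component of $g_0$ in $P'$ is zero.

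Let $i\colon P'\to Z_0$ be the inclusion. By \eqref{rep} we have $i^*\delta_0=u_*\sigma'$ for some $u\colon I'\to X_0$. As before, $k_*\delta_0=0$ gives $u=0$. So $i$ factors through $g_0$, which is possible only if $P'=0$. Thus $m$ is invertible and $t=0$. This proves Claim B.

\medskip
By \ref{facts}.(a) and Claim B, $g_0$ is a cokernel of $k$. Since $k$ is a kernel of $g_0$, the proof is complete.
\end{proof}

\begin{proposition}\label{structure}
Let $\E$ be a decomposable extriangulated structure on a weakly idempotent complete category $\A$.
\begin{itemize}
\item[(a)] The conflations which are kernel-cokernel pairs form an exact structure $\cE$.
\item[(b)] Let $\I$ consist of the objects $I$ which admit a conflation $I\to0\to P$. For each $I\in\I$ choose an extension $\rho_I$ realized by a sequence $I\to0\to\Sigma I$. Then the rule $u_*\rho_I=(\Sigma u)^*\rho_{I'}$ for $u\colon I\to I'$ defines a suspension $\Sigma$.
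\item[(c)] There is a natural isomorphism $\Ext_\cE\oplus\,F_\Sigma\cong\E$ under which $\s$ is given by \eqref{real}.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\E_0(Z,X)$ be the set of extensions realized by kernel-cokernel pairs. Decompose $\delta=\delta_0\oplus\sigma$ and recall that $I=0$ if and only if $P=0$. This shows that $\delta\in\E_0$ if and only if its inflation is monic, and also if and only if its deflation is epic. The inflation of $\delta$ factors through that of $c^*\delta$, so $\E_0$ is closed under the maps $c^*$. Dually it is closed under the maps $a_*$. It is also closed under direct sums, so it is an additive subfunctor of $\E$.

Axiom (ET4) produces two new extensions from two given ones. The inflation of the first is the composite of the given inflations, and the second is the image of a given extension under a map $a_*$. Hence $\E_0$ inherits (ET4), and dually its dual. The other axioms are inherited trivially. Now (a) follows from \ref{facts}.(c).

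We also note that $\s\colon\E_0\to\Ext_\cE$ is an isomorphism. It is surjective by definition. If $\delta$ and $\delta'$ are both realized by $(f,g)$, then (ET3) gives $c$ with $\delta=c^*\delta'$ and $cg=g$; so $c=\id$ and $\s$ is injective. It is natural because morphisms of extensions lift to morphisms of short exact sequences, see \cite[Proposition 3.1]{Bu}. Being natural, it is additive.

(b) The class $\I$ is closed under isomorphisms and finite direct sums. By \eqref{rep} we have
\[
\Hom(I,I')\cong\E(\Sigma I,I')\cong\Hom(\Sigma I,\Sigma I'),
\]
so $\Sigma$ is a fully faithful additive functor. Moreover, by \eqref{rep}, every extension realized by $I\to0\to P$ equals $v^*\rho_I$ for a unique isomorphism $v\colon P\to\Sigma I$.

Let $I\in\I$ and $a\colon I\to T$. Decompose $a_*\rho_I=\delta_0\oplus v^*\rho_{I'}$, where $T=T_0\oplus I'$, $\Sigma I=Z_0\oplus P'$, and $v\colon P'\to\Sigma I'$ is invertible. The inflation of $a_*\rho_I$ is $\rowv{f_0}{0}$ with $f_0$ monic. Lifting $(a,\id)$ gives $\rowv{f_0}{0}a=0$. So $a$ is a morphism $a'\colon I\to I'$ followed by the inclusion of $I'$. If $c\colon\Sigma I\to P'$ is the projection, then $a'_*\rho_I=(vc)^*\rho_{I'}$. Therefore $\Sigma a'=vc$ is a retraction, and so is $a'$. Thus $a$ is split, and $I$ is semisimple injective. If $a$ is a retraction, then $T\cong I'$; so $\I$ is closed under summands. Dually, each $\Sigma I$ is semisimple projective.

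(c) By the definition of $\Sigma$, the rule $\langle a,c\rangle\mapsto a_*c^*\rho_I$ defines a natural transformation $F_\Sigma\to\E$. Together with $\Ext_\cE\cong\E_0$ it gives $\varphi\colon\Ext_\cE\oplus\,F_\Sigma\to\E$. In the notation preceding \eqref{real} we have $\varphi(\xi,\theta)=\xi_0\oplus\rho_I$, where $\xi_0$ is realized by $(f_0,g_0)$. By additivity this extension is realized by \eqref{real}. If it is zero, then $\xi_0=0$ and $I=0$, so $\varphi$ is injective. Finally, $\varphi$ is surjective because $\E$ is decomposable.
\end{proof}

The next construction is modelled on the trivial extensions of Fossum, Griffith, Reiten \cite{FGR} and on the categories attached to bimodules in \cite{DRSS}. For finite dimensional vector spaces it is the familiar passage to modules over the dual numbers.

\begin{proposition}\label{exist}
Let $\cE$ be an exact structure and $\Sigma$ a suspension on a weakly idempotent complete category $\A$. Then there is a decomposable algebraic extriangulated structure on $\A$ to which \ref{structure} assigns $\cE$ and $\Sigma$.
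\end{proposition}

\begin{proof}
Put $F=F_\Sigma$. We say that $d\in F(X,X)$ has \emph{square zero} if $d=\langle a,c\rangle$ with $ca=0$. By \ref{F}.(d) every reduced representation of $d$ then has this property. Let $\B$ be the additive category of pairs $(X,d)$ in which $d$ has square zero. Its morphisms $(X,d)\to(Y,e)$ are the morphisms $u\colon X\to Y$ with $u_*d=u^*e$.

\medskip\noindent
Claim A. The sequences in $\B$ whose underlying sequence lies in $\cE$ form an exact structure.

\medskip
Let $u\colon(Y,e)\to(Z,e')$ be a morphism which has a kernel $k\colon K\to Y$ in $\A$. Then $u_*k^*e=k^*u^*e'=0$. By \ref{F}.(c) there is a unique $d\in F(K,K)$ with $k_*d=k^*e$. Write $d=\langle a,c\rangle$ in reduced form and $e=\langle a',c'\rangle$ with $c'a'=0$. Then $\langle ka,c\rangle=\langle a',c'k\rangle$, and $ka$ is a coretraction by \ref{ssi}.(a). By \ref{F}.(d) we have $ka=a'v$ and $c=wc'k$ for some $v,w$. Hence $ca=wc'a'v=0$, and $d$ has square zero. Since $k_*$ is injective, $k\colon(K,d)\to(Y,e)$ is a kernel of $u$ in $\B$.

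The dual argument applies to cokernels. So a kernel, cokernel, pullback or pushout exists in $\B$ as soon as it exists for the underlying morphisms, and it is then computed in $\A$. It follows that the sequences in the claim are kernel-cokernel pairs. It also follows that a morphism of $\B$ is an admissible monomorphism or epimorphism exactly if its underlying morphism is one. Hence all axioms pass from $\cE$ to $\B$, which proves Claim A.

\medskip
For $I\in\I$ put $C(I)=(I\oplus\Sigma I,\langle j,q\rangle)$, where $j$ is the inclusion of $I$ and $q$ is the projection onto $\Sigma I$. Let $\mathcal{Q}$ consist of the objects isomorphic to some $C(I)$.

\medskip\noindent
Claim B. The objects $C(I)$ are projective and injective, and $X\mapsto(X,0)$ is an equivalence $\A\to\B/[\mathcal{Q}]$.

\medskip
A morphism $\rowv{u_1}{u_2}\colon I\oplus\Sigma I\to Y$ is a morphism $C(I)\to(Y,e)$ if and only if
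\[
(u_1)_*\sigma_I=u_2^*e\qquad\text{and}\qquad u_1^*e=0.
\]
By \ref{F}.(a) the first equation determines $u_1$ from an arbitrary $u_2$. It also implies the second. Indeed, if $e=\langle a',c'\rangle$ with $c'a'=0$, then $u_1$ factors through $a'$ by \ref{F}.(d). Thus $\Hom_\B(C(I),(Y,e))\cong\Hom(\Sigma I,Y)$ naturally, and $C(I)$ is projective by the dual of \ref{ssi}.(a). Dually, $C(I)$ is injective.

For $e=0$ we get $u_1=0$. Dually, every morphism $(X,0)\to C(I)$ factors through $I$ in $\A$. So all composites $(X,0)\to C(I)\to(Y,0)$ vanish, and the functor in the claim is fully faithful. If $d=\langle a,c\rangle$ is reduced and $ca=0$, then $a$ is a coretraction into the kernel of $c$. Hence $(X,d)\cong(X_0,0)\oplus C(I)$ for some $X_0$. This proves Claim B.

\medskip
By \ref{facts}.(d) we obtain an algebraic extriangulated structure on $\A$. To find its conflations, let $(X,0)\xrightarrow{f}(Y,e)\xrightarrow{g}(Z,0)$ be short exact in $\B$. Then $g_*e=0$ and $f^*e=0$. Two applications of \ref{F}.(c) give $e=f_*g^*\theta$ with $\theta\in F(Z,X)$. A reduced representation of $\theta$ yields $X=X_0\oplus I$ and $Z=Z_0\oplus\Sigma I$. By \ref{ssi}.(a) the underlying sequence is the direct sum of a sequence $X_0\to Y_0\to Z_0$ in $\cE$ and the split sequence $I\to I\oplus\Sigma I\to\Sigma I$. Under this identification $e=0\oplus\langle j,q\rangle$. So the given sequence is the direct sum of
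\[
(X_0,0)\to(Y_0,0)\to(Z_0,0)\qquad\text{and}\qquad\rho_I\colon\;(I,0)\to C(I)\to(\Sigma I,0).
\]
Conversely, all such sums are short exact, and $\rho_I$ becomes $I\to0\to\Sigma I$ in the quotient. Hence the structure is decomposable, and \ref{structure} assigns $\cE$ and $\I$ to it. Finally, every $u\colon I\to I'$ gives a morphism $(u,u\oplus\Sigma u,\Sigma u)$ from $\rho_I$ to $\rho_{I'}$. So $u_*\rho_I=(\Sigma u)^*\rho_{I'}$, and the suspension is $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from \ref{exist} and \ref{structure}.(c). In particular \eqref{real} is independent of the choices made. Part (b) follows from \ref{decomp} and \ref{structure}.

For (c), let $\cE\subseteq\cE'$ and $\I\subseteq\I'$, and let $\eta\colon\Sigma\to\Sigma'|_\I$ be an isomorphism. The map $(\xi,\langle a,c\rangle)\mapsto(\xi,\langle a,\eta_Ic\rangle)$ is natural and preserves reduced representations, so it is compatible with \eqref{real}. It is invertible if $\cE=\cE'$ and $\I=\I'$.

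Conversely, let $\varphi\colon\E(\cE,\Sigma)\to\E(\cE',\Sigma')$ be compatible with the realizations. Then every conflation of the first structure is one of the second, so $\cE\subseteq\cE'$ and $\I\subseteq\I'$. By \eqref{rep} we have $\varphi(\sigma_I)=\eta_I^*\sigma'_I$ for a unique isomorphism $\eta_I\colon\Sigma I\to\Sigma'I$. Applying $\varphi$ to $u_*\sigma_I=(\Sigma u)^*\sigma_{I'}$ gives $(\Sigma'u)\eta_I=\eta_{I'}(\Sigma u)$. Thus $\Sigma\leqslant\Sigma'$. If $\varphi$ is invertible, the same applies to its inverse.
\end{proof}

We can now strengthen the maximality assertion of \ref{SWC}.

\begin{corollary}\label{max}
Let $\A$ be an additive category with kernels or with cokernels.
\begin{itemize}
\item[(a)] Every extriangulated structure on $\A$ is contained in a maximal one. The maximal ones are the structures $\E(\Emax,\Sigma)$ with $\Sigma$ maximal. In particular, all of them contain $\Emax$.
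\item[(b)] The following are equivalent.
\begin{itemize}
\item[(i)] $\Emax$ is the greatest extriangulated structure on $\A$.
\item[(ii)] $\Emax$ is a maximal extriangulated structure on $\A$.
\item[(iii)] Every extriangulated structure on $\A$ is exact.
\item[(iv)] There are no nonzero objects $I$ and $P$ such that $I$ is semisimple injective, $P$ is semisimple projective and $\End(I)\cong\End(P)$ as rings.
\end{itemize}
\end{itemize}
\end{corollary}

\begin{proof}
(a) By \ref{SWC} and \ref{main} it suffices to find a maximal suspension above a given one. Apply Zorn's lemma to the suspensions, ordered by strict extension of functors. A maximal element for this order is maximal for $\leqslant$. Indeed, if $\Sigma\leqslant\Sigma'$, then $\Sigma'$ is isomorphic to a strict extension of $\Sigma$.

(b) By \ref{SWC} and \ref{main}, each of (i), (ii) and (iii) says that the only suspension is zero. A nonzero suspension violates (iv), as $\End(I)\cong\End(\Sigma I)$. Conversely, let $I$ and $P$ violate (iv). By \ref{ssi}.(b), the summands of the objects $I^n$ are semisimple injective, and they form a category equivalent to that of finitely generated projective $\End(I)$-modules. The dual statement holds for $P$. This yields a nonzero suspension.
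\end{proof}

\section{Applications and Examples}\label{sec:ex}

\begin{example}
Let $\A$ be the category of modules over a ring $R$. Its semisimple injective objects are the modules which are semisimple and injective, and dually. The domain of a nonzero suspension contains a simple module $S$, and $\Sigma S$ is simple because its endomorphism ring is a division ring. Hence $\A$ has a non-exact extriangulated structure if and only if some simple injective module and some simple projective module have isomorphic endomorphism rings. For commutative $R$ this means that $R$ has a field as a direct factor. In particular, the abelian structure is the greatest extriangulated structure on abelian groups.
\end{example}

We turn to locally convex spaces over $\K=\mathbb{R}$ or $\K=\mathbb{C}$. As in \cite[section 4]{SW}, LCS is the category of all these spaces and BOR is that of the bornological ones. The prefix HD indicates the full subcategory of Hausdorff spaces. All categories below have kernels and cokernels. Our structures are only required to be additive, so the group $\operatorname{Aut}(\K)$ of all field automorphisms appears. It is trivial for $\mathbb{R}$ and infinite for $\mathbb{C}$.

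\begin{example}
Let $\A$ be the category of Banach spaces, the category of Fr\'echet spaces, HD-LCS or HD-BOR. Finite dimensional spaces are semisimple injective and semisimple projective by the Hahn--Banach theorem.

Let $\Sigma\colon\I\to\A$ be a nonzero suspension. Every nonzero object has $\K$ as a summand. So $\K\in\I$, and the indecomposable object $\Sigma\K$ may be identified with $\K$. Thus $\Sigma$ induces an automorphism $\alpha$ of $\End(\K)=\K$. For $I\in\I$ and $P=\Sigma I$ it induces $\alpha$-semilinear bijections
\[
I=\Hom(\K,I)\to\Hom(\K,P)=P,\qquad I'=\Hom(I,\K)\to\Hom(P,\K)=P',
\]
which respect the dual pairings up to $\alpha$. We show that $I$ and $P$ are finite dimensional.

Suppose they are not. For Banach or Fr\'echet spaces, a linearly independent null sequence in $P$ defines a compact operator $t\colon\ell^1\to P$ of infinite rank. As $t$ is split, we have $t=tt't$ for some $t'$. Then $t't$ is a compact projection of infinite rank, which is impossible. For HD-LCS and HD-BOR, endow $P$ with its finest locally convex topology. The identity map from this space to $P$ is split and hence invertible. So every linear functional on $P$ is continuous, and by the bijections above the same holds for $I$. Countably many coordinate functionals of a Hamel basis now define a morphism $I\to\K^{\mathbb{N}}$ with dense proper range. It is not split, a contradiction.

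Thus $\I$ consists of all finite dimensional spaces, and $\Sigma$ is the twist by $\alpha$. Different automorphisms give non-isomorphic functors. By \ref{max} the maximal extriangulated structures on $\A$ correspond bijectively to $\operatorname{Aut}(\K)$, and none of them is exact. Over $\mathbb{C}$ there is no greatest one. Over $\mathbb{R}$ the greatest one is
\[
\E(Z,X)=\Ext_{\Emax}(Z,X)\oplus\{\,t\in L(Z,X)\;;\;t\text{ has finite rank}\,\}.
\]
For Banach spaces its conflations are the pairs $(f,g)$ with $\operatorname{ran}f=\ker g$ and $\dim\ker f=\operatorname{codim}\operatorname{ran}g<\infty$.
\end{example}

\begin{example}
Let $\A$ be LCS or BOR. For a vector space $V$, let $V_{\mathrm{tr}}$ and $V_{\mathrm{fin}}$ denote $V$ with the trivial and with the finest locally convex topology. Both spaces are bornological. If $I$ is semisimple injective, then the identity $I\to I_{\mathrm{tr}}$ is split, so $I=I_{\mathrm{tr}}$. Conversely, every $V_{\mathrm{tr}}$ is semisimple injective: its continuous images carry the trivial topology, and all linear maps into such spaces are continuous. In the same way, the semisimple projective objects are the spaces $V_{\mathrm{fin}}$.

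So the domain $\I$ of a nonzero suspension consists of all spaces $V_{\mathrm{tr}}$, or of those whose dimension is below a fixed infinite cardinal. The space $\Sigma\K_{\mathrm{tr}}$ is one-dimensional. The natural bijection $V\cong\Hom(\Sigma\K_{\mathrm{tr}},\Sigma V_{\mathrm{tr}})$ then shows that $\Sigma$ is the functor $V_{\mathrm{tr}}\mapsto V_{\mathrm{fin}}$, twisted by some $\alpha\in\operatorname{Aut}(\K)$. Again the maximal extriangulated structures correspond to $\operatorname{Aut}(\K)$. Let $N(X)$ be the closure of $\{0\}$ in $X$. Every morphism $V_{\mathrm{tr}}\to X$ factors uniquely through $N(X)$. Hence, by \ref{F}.(a), the greatest structure over $\mathbb{R}$ is
\[
\E(Z,X)=\Ext_{\Emax}(Z,X)\oplus L(Z,N(X)_{\mathrm{fin}}).
\]
\end{example}

\section{A Counterexample}\label{sec:counter}

Without kernels and cokernels, \ref{main}.(b) fails for every triangulated category which is not semisimple. We show that even the possibility of adding $\Emax$ to a given structure is lost.

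\begin{theorem}\label{counter}
For every prime $p$ there is an idempotent complete additive category $\A$, with five indecomposable objects and finite morphism groups, which carries an extriangulated structure $\E$ such that no extriangulated structure on $\A$ contains both $\E$ and $\Emax$.
\end{theorem}

The use of the ring $\mathbb{Z}/p^2$ below was inspired by Muro, Schwede, Strickland \cite{MSS}. To construct $\E$ we use a criterion of Herschend, Liu, Nakaoka \cite[Lemma 4.1 and Proposition 4.3]{HLN}. Suppose that a biadditive functor $\E$ has an additive realization for which the sequences in \ref{facts}.(a), without their last terms, are exact. Then $\E$ is extriangulated if the following conditions and their duals hold.
\begin{itemize}
\item[(EA1)] Inflations are closed under composition.
\item[(EA2)] If $(f',g')$ realizes $\rho$ and $(f,g)$ realizes $c^*\rho$, then $(\id,c)$ has a lift $(\id,\beta,c)$ such that $\big(\colv{-g}{\beta},\rowv{c}{g'}\big)$ realizes $f_*\rho$.
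\end{itemize}

\begin{lemma}\label{lift}
Let $\mathcal{K}$ be a nilpotent ideal of an additive category $\A$, and let $\pi\colon\A\to\A_0=\A/\mathcal{K}$ be the quotient functor. Let $\cE_0$ be an exact structure on $\A_0$ and put $\E=\Ext_{\cE_0}(\pi-,\pi-)$. Call a pair $(f,g)$ in $\A$ a \emph{model} of an extension $\delta$ if $gf=0$ and $(\pi f,\pi g)$ represents $\delta$. Assume the following.
\begin{itemize}
\item[(i)] $\mathcal{K}$ is generated by morphisms from $\cE_0$-injective to $\cE_0$-projective objects.
\item[(ii)] Every $\delta$ has a model for which the sequences in \ref{facts}.(a), without their last terms, are exact.
\end{itemize}
Then $\E$, realized by the models, is an extriangulated structure on $\A$.
\end{lemma}

\begin{proof}
Isomorphisms lift along $\pi$, since $\mathcal{K}$ is nilpotent. Let $(f_0,g_0)$ be a model of $\delta\in\E(Z,X)$ as in (ii). Every morphism from $X$ to an injective object annihilates $\delta$ and so factors through $f_0$. Using (i) and duality we obtain
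\begin{equation}\label{K}
\mathcal{K}(X,-)=\mathcal{K}(Y,-)\circ f_0,\qquad\mathcal{K}(-,Z)=g_0\circ\mathcal{K}(-,Y).
\end{equation}

Let $(f,g)$ be another model of $\delta$. After an isomorphism of the middle term we have $\pi f=\pi f_0$ and $\pi g=\pi g_0$. By \eqref{K}, $g$ and $g_0$ differ by an automorphism in $\id_Y+\,\mathcal{K}$, so we may assume $g=g_0$. Then $f-f_0=f_0k$ for some $k\colon X\to X$, and $k\in\mathcal{K}$ because $\pi f_0$ is monic. Write $k=k'f_0$ with $k'\in\mathcal{K}$. The automorphism $b=\id_Y+f_0k'$ satisfies $bf_0=f$ and $g_0b=g_0$. So the models of $\delta$ form one equivalence class, and all of them have the exactness property in (ii). This assignment is clearly additive.

Let $a_*\delta=c^*\delta'$, with models $(f,g)$ and $(f',g')$. By exactness we find $\beta$ with $cg=g'\beta$, and then $a'$ with $\beta f=f'a'$. Applying $\pi$ gives $a'_*\delta=c^*\delta'=a_*\delta$. Hence $a-a'=hf$ for some $h$, and $(a,\beta+f'h,c)$ is a lift of $(a,c)$.

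If $\pi f$ is an admissible monomorphism, choose a model $(f_0,g_0)$ with $\pi f_0=\pi f$. By \eqref{K} we have $f=(\id+k')f_0$ with $k'\in\mathcal{K}$, so $f$ is an inflation. Thus $f$ is an inflation exactly if $\pi f$ is admissible, which gives (EA1).

In (EA2) take any lift. The pair in question has composite zero, and its image under $\pi$ lies in $\cE_0$ by the dual of \cite[Proposition 2.12]{Bu}. It receives the morphism $(f,\colv{0}{\id},\id)$ from $(f',g')$, so it is a model of $f_*\rho$. The dual conditions follow in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{The category.} Consider the quiver with vertices $V_1,\dots,V_5$ and arrows
\begin{gather*}
x\colon V_1\to V_2,\quad c\colon V_2\to V_3,\quad b\colon V_2\to V_4,\quad d\colon V_3\to V_5,\\
z\colon V_4\to V_5,\quad a\colon V_5\to V_2,\quad e\colon V_3\to V_1.
\end{gather*}
In this proof, paths are read from left to right; thus $xb$ means $b\circ x$. On the $\mathbb{Z}$-linear path category impose the relations
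\[
bz=cd,\qquad da=ex,\qquad xb=0,\qquad zac=0.
\]
They imply $xcd=xcex=cexc=0$. Regard these seven equations as rules which replace the left side by the right side. The only overlaps involving one of the first two rules are $xbz$, $bzac$ and $xcda$, and each reduces to $0$ in both ways. By the diamond lemma \cite{Be}, the morphism groups are free on the following paths. Rows indicate the source and columns the target.
\[
\begin{array}{c|ccccc}
 &V_1&V_2&V_3&V_4&V_5\\\hline
V_1&\id_1,\ xce&x&xc&&\\
V_2&ce&\id_2,\ cex&c&b&cd\\
V_3&e,\ exce&ex&\id_3,\ exc&&d\\
V_4&&za&&\id_4,\ zab&z\\
V_5&ace&a,\ acex&ac&ab&\id_5,\ acd
\end{array}
\]
The path $w=zab$ satisfies $bw=cexb=0$ and $wz=zacd=0$. Therefore $p\id_4-w$, together with $p$ times each basis path other than $\id_4$, spans an ideal. Let $\A$ be the category of finite direct sums of objects of the quotient by this ideal. Then
\[
\End(V_4)=\mathbb{Z}/p^2,\qquad p\id_4=w\neq0,
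\]
and all other entries of the table are bases over $\mathbb{F}_p$. The five endomorphism rings are local. So $\A$ is a Krull--Schmidt category, and in particular idempotent complete.

\medskip\noindent
\emph{The structure $\E$.} Let $\mathcal{K}$ be the nilpotent ideal generated by $a$ and $e$. By the table, $\A_0=\A/\mathcal{K}$ is a full subcategory of the representations over $\mathbb{F}_p$ of the linearly oriented quiver $A_3$. Here $V_1\subset V_2\subset V_3$ are the indecomposable projectives, $V_4=V_2/V_1$ and $V_5=V_3/V_1$. This subcategory consists of the representations which receive no nonzero morphism from the simple injective $V_3/V_2$. So it is closed under extensions and inherits an exact structure $\cE_0$. The objects $V_3$ and $V_5$ are injective, and $V_1$ and $V_2$ are projective. Thus \ref{lift}.(i) holds.

The nonzero extension groups between indecomposables are one-dimensional. They are spanned by the extensions with the models
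\begin{gather*}
\delta_1\colon\ V_1\xrightarrow{xc}V_3\xrightarrow{d}V_5,\qquad
\delta_2\colon\ V_1\xrightarrow{x}V_2\xrightarrow{b}V_4,\\
\delta_3\colon\ V_2\xrightarrow{(b,c)}V_4\oplus V_3\xrightarrow{(z,-d)}V_5.
\end{gather*}
Up to nonzero scalars, $\delta_2=z^*\delta_1$ and $\delta_3=x_*\delta_1$. An arbitrary extension is given by three matrices over $\mathbb{F}_p$, one for each $\delta_i$. Diagonalize the first. Then use automorphisms built from $z$ and $x$ to clear the entries of the other two which share a summand with one of its pivots, and diagonalize what is left. This shows that every extension is isomorphic to a direct sum of copies of the $\delta_i$ and a zero extension.

So it suffices to check \ref{lift}.(ii) for the three models $(f,g)$ above. The table of paths gives the following generators.
\[
\begin{array}{c|l|l}
 &\text{kernel of }\Hom(-,g)&\text{cokernel}\\\hline
\delta_1&xc,\ exc&\id_5,\ z\\
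\delta_2&x,\ ex,\ cex,\ acex&\id_4\\
\delta_3&(b,c),\ (ab,ac),\ (w,0),\ (0,xc),\ (0,exc)&\id_5\\[4pt]
 &\text{kernel of }\Hom(f,-)&\text{cokernel}\\\hline
\delta_1&d,\ ex,\ exc,\ exce&\id_1,\ x\\
\delta_2&b,\ cd,\ cex&\id_1\\
\delta_3&(z,-d),\ (za,-ex),\ (w,0),\ (0,exc),\ (0,exce)&\id_2
\end{array}
\]
By the relations, the kernel elements in the upper half factor through $f$, and those in the lower half factor through $g$. At each indecomposable object the cokernels are zero or of order $p$. Each listed generator of a cokernel sends the respective $\delta_i$ to a nonzero extension. This proves \ref{lift}.(ii), and we obtain an extriangulated structure $\E$ on $\A$.

\medskip\noindent
\emph{A stable pair.} Consider
\[
\eta\colon\ V_3\xrightarrow{f=(d,-e)}V_5\oplus V_1\xrightarrow{g=(a,x)}V_2.
\]
Apply $\Hom(V_i,-)$ and sum over $i$. We get a complex of $\mathbb{F}_p$-spaces of dimensions $5$, $11$, $7$. Its first map is injective, and the image of the second is spanned by all basis paths other than $\id_2$. Dually, the functors $\Hom(-,V_i)$ give dimensions $6$, $11$, $6$. Again the first map is injective, and the image of the second is spanned by all basis paths other than $\id_3$. Both complexes are therefore exact in the middle, so $\eta$ is a kernel-cokernel pair.

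Moreover, every $t\colon T\to V_2$ either factors through $g$ or is a retraction. In the first case the pullback of $g$ along $t$ is the projection $V_3\oplus T\to T$. In the second case it is the direct sum of $g$ and an identity. Both are cokernels. The dual argument applies to $f$, so $\eta\in\Emax$.

\medskip\noindent
\emph{The contradiction.} Suppose that the models of $\delta_1$ and $\delta_2$ and the pair $\eta$ are conflations of one extriangulated structure $\E'$. Then
\[
V_3\oplus V_1\xrightarrow{d\oplus\id}V_5\oplus V_1\xrightarrow{(a,x)}V_2\xrightarrow{b}V_4
\]
are deflations, and their conflations begin with $V_1$, $V_3$ and $V_1$. Their composite is zero, since $\Hom(V_3\oplus V_1,V_4)=0$. Applying the dual of (ET4) twice, we obtain an extension $\varepsilon\in\E'(V_4,W)$ realized by
\[
W\to V_3\oplus V_1\xrightarrow{0}V_4,
\]
together with conflations $V_1\to W'\to V_3$ and $W'\to W\to V_1$. By \ref{facts}.(a) the last two give $\Hom(W,V_4)=0$. So $V_4$ is not a summand of $W$, and hence $p\id_W=0$. It follows that
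\[
(p\id_4)^*\varepsilon=p\,\varepsilon=(p\id_W)_*\varepsilon=0.
\]
By \ref{facts}.(a), $p\id_4$ factors through the zero deflation. This contradicts $\End(V_4)=\mathbb{Z}/p^2$.
\end{proof}

We do not know whether the structure $\E$ in \ref{counter} can be replaced by an algebraic one on some other idempotent complete category.

\end{document}
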